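\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{open}{Open Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{algorithm}[thm]{Algorithm}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\comaj}{comaj}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\Asc}{Asc}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\BP}{BP}
\DeclareMathOperator{\PD}{PD}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\tc}{\widetilde{\mathbf{c}}}
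\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[A Macdonald formula for double Grothendieck polynomials]{A bijective proof of a Macdonald formula\\ for double Grothendieck polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Macdonald's reduced word formula, together with its $q$-analog due to Fomin and Stanley, from Schubert polynomials to double Grothendieck polynomials. Reduced words are replaced by Hecke words of any length, and a second parameter keeps track of ascents. The proof is an explicit bijection that runs in polynomial time. This answers a question of Buch recorded by Billey, Holroyd and Young. We also express the principal specialization of every homogeneous component of a Grothendieck polynomial as a sum over Hecke words.
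\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The principal specialization of a Schubert polynomial $\fS_\pi$ can be computed from the set $R(\pi)$ of reduced words of $\pi$. Write $[k]=1+q+\dots+q^{k-1}$ and $[k]!=[1][2]\cdots[k]$. For a word $\bfa=(a_1,\dots,a_p)$, let $\asc(\bfa)$ and $\comaj(\bfa)$ be the number and the sum of the indices $k$ with $a_k<a_{k+1}$. (Further definitions are collected in Section~\ref{s:background}.)

\begin{thm}[Macdonald \cite{Mac} for $q=1$; Fomin and Stanley \cite{FS}]\label{t:FS}
If $\pi\in S_n$ has length $p$, then
\[
\sum_{\bfa\in R(\pi)} q^{\comaj(\bfa)}\,[a_1]\cdots[a_p]=[p]!\;\fS_\pi(1,q,\dots,q^{n-1}).
\]
\end{thm}

Billey, Holroyd and Young \cite{BHY} proved Theorem~\ref{t:FS} bijectively, extending work of Young \cite{Young}. Their last open problem, which they attribute to Buch, asks for a version of the formula for Grothendieck polynomials and for a bijection that proves it. In this paper we give both. The formula retains the parameter $q$, and it holds for double Grothendieck polynomials.

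Let $H_p(\pi)$ be the set of Hecke words of length $p$ for $\pi$, and let $\PD(\pi)$ be the set of all pipe dreams for $\pi$, reduced or not. Let $\BP_p(\pi)$ be the set of \emph{bounded pairs} $(\bfa,\bfb)$, where $\bfa\in H_p(\pi)$ and $1\le b_k\le a_k$ for all $k$. Adjacent letters of a Hecke word may be equal, and we use $\bfb$ to break such ties. We call $k$ an \emph{ascent} of $(\bfa,\bfb)$ if
\[
a_k<a_{k+1},\qquad\text{or}\qquad a_k=a_{k+1}\ \text{ and }\ b_k>b_{k+1}.
\]
Let $\asc(\bfa,\bfb)$ and $\comaj(\bfa,\bfb)$ be the number and the sum of the ascents, and let $\rho(\bfa,\bfb)=\sum_k(a_k-b_k)$. Define
\[
F_{\pi,p}(q,t)=\sum_{(\bfa,\bfb)\in\BP_p(\pi)} q^{\comaj(\bfa,\bfb)+\rho(\bfa,\bfb)}\prod_{k=0}^{p-1}\bigl(1+tq^{\,k-\asc(\bfa,\bfb)}\bigr).
\]

\begin{thm}\label{t:main}
For every $\pi\in S_n$ and every $p\ge0$,
\begin{equation}\label{e:main}
F_{\pi,p}(q,t)=[p]!\sum_{D\in\PD(\pi)}\ \sum_{m}\ \prod_{(i,j)\in D}\frac{1}{[m_{ij}]!}\prod_{k=0}^{m_{ij}-1}\bigl(q^{i-1}+tq^{j-1+k}\bigr),
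\end{equation}
where $m=(m_{ij})_{(i,j)\in D}$ runs over the families of positive integers with sum $p$. There is an explicit weight preserving bijection $M$ between the terms of the two sides. Both $M$ and $M^{-1}$ can be computed in time polynomial in $n$ and $p$.
\end{thm}

For example, take $\pi=[2,3,1]$ and $p=3$. The Hecke words are $(1,1,2)$ and $(1,2,2)$. They give five bounded pairs with one ascent and one with two, and
\[
F_{\pi,3}=(1+tq^{-1})(1+t)\Bigl((q+2q^2+2q^3)(1+tq)+q^4(1+tq^{-2})\Bigr).
\]
The only pipe dream is $\{(1,1),(2,1)\}$, and both sides of \eqref{e:main} equal $[3](1+t)(q+t)(1+q+2qt)$.

Taken over all $p$, the right sides of \eqref{e:main} assemble into the double Grothendieck polynomial $\fG_\pi(x;y)$. Write $(q)_p=(1-q)\cdots(1-q^p)$.

\begin{cor}\label{c:groth}
Put $1+x_i=\prod_{k\ge i-1}(1-q^kz)^{-1}$ and $1+y_j=\prod_{k\ge j-1}(1+tq^kz)$. Then
\[
\sum_{p\ge0}F_{\pi,p}(q,t)\,\frac{z^p}{(q)_p}=\fG_\pi(x;y).
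\]
\end{cor}

Two special cases connect Theorem~\ref{t:main} with earlier work. First, when $p=\ell(\pi)$ it reads
\begin{equation}\label{e:reduced}
\sum_{\bfa\in R(\pi)} q^{\comaj(\bfa)}[a_1]\cdots[a_p]\prod_{k=0}^{p-1}\bigl(1+tq^{k-\asc(\bfa)}\bigr)=[p]!\;\fS_\pi(1,q,\dots;t,tq,\dots).
\end{equation}
This refines Theorem~\ref{t:FS}, which is the case $t=0$, by the number of ascents. Second, when $q=1$ and $t=0$ it reads
\begin{equation}\label{e:stirling}
\sum_{\bfa\in H_p(\pi)}a_1\cdots a_p=\sum_{D\in\PD(\pi)}|D|!\;S(p,|D|),
\end{equation}
where $S(p,k)$ is a Stirling number of the second kind. A formula of this kind was given by Fomin and Kirillov \cite{FK96} for the longest permutation, and by Reiner, Tenner and Yong \cite{RTY} for vexillary permutations. In general, \eqref{e:stirling} can be deduced from a derivative formula of Pechenik, Speyer and Weigandt \cite{PSW}, which extends the one in \cite{HPSW}. Dennin \cite{Dennin} proved that derivative formula bijectively, and so obtained another bijection for Theorem~\ref{t:FS} at $q=1$. For general $q$, Marberg and Pawlowski \cite{MP} proved algebraically a Hecke word formula for back stable Grothendieck polynomials. Nadeau and Tewari \cite{NT} lifted Theorem~\ref{t:FS} in a different direction, to the $q$-Klyachko algebra. To our knowledge, the identity \eqref{e:main} is new, and a bijection respecting $q$ was previously known only for $p=\ell(\pi)$ and $t=0$.

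One may also ask for the substitution $x_i=q^{i-1}$ itself. Let $\fG_{\pi,p}(x)$ be the part of $\fG_\pi(x;0)$ of degree $p$, and let $\chi(\cdot)$ be $1$ on true statements and $0$ on false ones. The next formula has signs, and our proof of it is algebraic.

\begin{thm}\label{t:principal}
For every $\pi\in S_n$ and every $p\ge0$, with the convention $a_0=0$,
\[
\sum_{\bfa\in H_p(\pi)}q^{\comaj(\bfa)}\prod_{k=1}^p\Bigl([a_k]-\chi(a_{k-1}=a_k)\,[k-1]\Bigr)=[p]!\;\fG_{\pi,p}(1,q,\dots,q^{n-1}).
\]
\end{thm}

The plan of the bijection is that of \cite{BHY}: both sides satisfy the same transition recurrence, and we run it forwards on one side and backwards on the other. The recurrence is now a form of Lascoux's transition equation for Grothendieck polynomials \cite{Lascoux}. Little's bumping algorithm \cite{Little}, which drives the proof in \cite{BHY}, moves one crossing at a time. In its place we follow a distinguished wire through a Hecke word and move all letters that touch the wire from one side of it to the other. Any number of letters may be deleted in one such move. They all lie along the wire, and a rotation procedure converts their positions into a binary word with the right number of inversions.

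The paper is organized as follows. Section~\ref{s:background} fixes notation and defines the two sets matched by $M$. Section~\ref{s:wirings} explains how to follow a wire through a Hecke word. Sections~\ref{s:pd} and~\ref{s:bp} prove the Transition Equation for pipe dreams and for bounded pairs. Section~\ref{s:bij} combines them to prove Theorem~\ref{t:main}. Section~\ref{s:special} treats dominant permutations and proves Theorem~\ref{t:principal}. We end with open problems in Section~\ref{s:future}.

\section{Background}\label{s:background}

\subsection{Permutations and Hecke words}
We regard $S_n$ as a subgroup of the group $S_\infty$ of finitely supported permutations of $\{1,2,\dots\}$, and write $\pi=[\pi(1),\pi(2),\dots]$. The length $\ell(\pi)$ is the number of inversions. Right multiplication by $t_{ij}$ exchanges the entries in positions $i$ and $j$, and $s_a=t_{a,a+1}$. For a word $\bfe$ in a totally ordered alphabet, $\inv(\bfe)$ is the number of pairs $k<l$ with $e_k>e_l$.

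Let $\sigma*a$ be the permutation obtained from $\sigma$ by putting the entries in positions $a$ and $a+1$ in decreasing order. The \emph{Demazure product} of a word $\bfa$ of positive integers is
\[
\delta(\bfa)=(\cdots((\id*\,a_1)*a_2)\cdots)*a_p,
\]
and $\bfa$ is a \emph{Hecke word} for $\delta(\bfa)$. The shortest Hecke words for $\pi$ are its reduced words. Hecke words for elements of $S_n$ use only letters less than $n$, and the only Hecke word for $\id$ is empty.

\subsection{Pipe dreams and Grothendieck polynomials}
A \emph{cell} is a pair $(i,j)$ of positive integers. It has \emph{row} $i$, \emph{column} $j$ and \emph{letter} $i+j-1$. The \emph{reading order} lists cells by increasing row, and within a row by decreasing column. A \emph{pipe dream} is a finite set $D$ of cells. Its \emph{word} consists of the letters of its cells in reading order, and $D\in\PD(\pi)$ if this is a Hecke word for $\pi$. Following Fomin and Kirillov \cite{FK94}, with their parameter $\beta$ equal to $1$, we define
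\[
\fG_\pi(x;y)=\sum_{D\in\PD(\pi)}\ \prod_{(i,j)\in D}(x_i+y_j+x_iy_j).
\]
Its part of degree $\ell(\pi)$ is the double Schubert polynomial $\fS_\pi(x;y)$, and $\fS_\pi(x)=\fS_\pi(x;0)$. Other conventions differ from these by signs.

\subsection{The two sides of the formula}
We identify a bounded pair $(\bfa,\bfb)$ with the word $\bfc=c_1\cdots c_p$ of cells $c_k=(a_k-b_k+1,\,b_k)$. Thus $c_k$ has letter $a_k$, and $\rho(\bfc)$ is the sum of $i-1$ over the entries $(i,j)$ of $\bfc$. Let $\prec$ be the total order that compares cells first by letter and then by row. The set of ascents is then $\Asc(\bfc)=\{k: c_k\prec c_{k+1}\}$.

Let $\cB_p(\pi)=\BP_p(\pi)\times\{0,1\}^p$, with the weight
\begin{equation}\label{e:wtB}
\wt(\bfc,\eta)=q^{\comaj(\bfc)+\rho(\bfc)}\prod_{k:\ \eta_k=1}tq^{\,p-k-\asc(\bfc)}.
\end{equation}
The total weight of $\cB_p(\pi)$ is $F_{\pi,p}(q,t)$.

For the other side, give each cell $(i,j)$ a \emph{primed} copy $(i,j)'$, placed just after $(i,j)$ in reading order. The \emph{support} of a word in plain and primed cells is the set of cells that occur in it in either form. Let $\cE_p(\pi)$ be the set of such words of length $p$ with support in $\PD(\pi)$. Put
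\begin{equation}\label{e:wtE}
\wt(\bfe)=q^{\inv(\bfe)+\rep(\bfe)}\prod_{k:\ e_k=(i,j)}q^{i-1}\prod_{k:\ e_k=(i,j)'}tq^{j-1}.
\end{equation}
Here $\inv$ refers to reading order, and $\rep(\bfe)$ counts the pairs $k<l$ for which $e_k=e_l$ is primed. By MacMahon's formula for inversions of rearrangements, the words in which each $(i,j)\in D$ occurs $m_{ij}$ times, $l_{ij}$ of them primed, have total weight
\[
[p]!\prod_{(i,j)\in D}\frac{1}{[m_{ij}]!}\qbin{m_{ij}}{l_{ij}}q^{\binom{l_{ij}}2}(tq^{j-1})^{l_{ij}}(q^{i-1})^{m_{ij}-l_{ij}}.
\]
Summing over the $l_{ij}$ by the $q$-binomial theorem shows that the total weight of $\cE_p(\pi)$ is the right side of \eqref{e:main}. The map in Theorem~\ref{t:main} will be a bijection $M:\cB_p(\pi)\to\cE_p(\pi)$.

\subsection{Two standard bijections}

\begin{lem}\label{l:reorder}
Given two total orders on the distinct entries of a word, there is an explicit bijection from the set of its rearrangements to itself that takes $\inv$ for the first order to $\inv$ for the second. It is the identity if the orders agree.
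\end{lem}

\begin{proof}
Suppose the orders differ by exchanging two consecutive symbols. Reverse the subword formed by these two symbols. This exchanges the inversions and non-inversions between them, and does not change the number of other inversions. In general, pass from one order to the other by bubble sort.
\end{proof}

\begin{lem}\label{l:iterate}
Let $X,Y,Z$ be disjoint finite sets and let $P:X\cup Z\to Y\cup Z$ be a bijection. Applying $P$ to an element of $X$ repeatedly, until the result is not in $Z$, defines a bijection $X\to Y$. No element is visited twice, and the inverse is obtained in the same way from $P^{-1}$.
\end{lem}

\begin{proof}
The arrows $x\to P(x)$ form disjoint paths from $X$ to $Y$ and cycles inside $Z$.
\end{proof}

\section{Wirings of Hecke words}\label{s:wirings}

Fix a positive integer $w$, the label of the distinguished wire, and a sign $\epsilon\in\{+,-\}$.

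\begin{defn}\label{d:wiring}
An \emph{$\epsilon$-wiring} of a word $(a_1,\dots,a_p)$ is a sequence of permutations $\nu_0=\id,\nu_1,\dots,\nu_p$ in which every step is of one of three kinds. Write $a=a_k$, and let $u=\nu_{k-1}(a)$ and $u'=\nu_{k-1}(a+1)$. Step $k$ is
\begin{itemize}
\item \emph{far} if $w\notin\{u,u'\}$ and $\nu_k=\nu_{k-1}*a$;
\item a \emph{crossing} if $w\in\{u,u'\}$, $u<u'$, and $\nu_k=\nu_{k-1}s_a$;
\item a \emph{touch} if $\nu_k=\nu_{k-1}$, and $u=w$ (when $\epsilon=+$) or $u'=w$ (when $\epsilon=-$).
\end{itemize}
The \emph{height} after step $k$ is $h_k=\nu_k^{-1}(w)$.
\end{defn}

At height $h$, a touch has letter $h$ in a $+$-wiring and letter $h-1$ in a $-$-wiring. Touches can be deleted or inserted without affecting the other steps. A wiring without touches is a wiring for both signs.

We now determine where the wirings of a word end. Call a position $k$ \emph{admissible} for $\sigma$ if $\sigma(k)\ge w$ and $\sigma^{-1}(w)\ge k$. For such $k$, define $\phi^+_k(\sigma)$ as follows. Take $\sigma(k)$ in hand and write $w$ in its place. Then walk to the right, and exchange the value in hand with each entry that is smaller than it but at least $w$. Eventually the value in hand is $w$, and it is discarded.

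The map $\phi_k^-$ is the mirror image. It is defined when $\sigma(k)\le w$ and $\sigma^{-1}(w)\le k$. One walks to the left, and exchanges the value in hand with each entry that is larger than it but at most $w$.

\begin{lem}\label{l:wiring}
Let $\sigma=\delta(\bfa)$. The last terms of the $\epsilon$-wirings of $\bfa$ are the permutations $\phi^\epsilon_k(\sigma)$, for all $k$ such that this is defined. Each of them is the last term of exactly one $\epsilon$-wiring.
\end{lem}

For example, let $w=2$ and $\bfa=(2,2,1)$, so that $\sigma=[3,1,2]$. The steps touch, touch, crossing end at $\phi_1^+(\sigma)=[2,1,3]$. The steps touch, crossing, far end at $\phi_3^+(\sigma)=[3,1,2]$. There is no other $+$-wiring.

\begin{proof}
Conjugation by the longest element of a large symmetric group exchanges the two signs. So let $\epsilon=+$ and write $\phi_k=\phi_k^+$. The permutations $\phi_k(\sigma)$ are distinct, since $\phi_k(\sigma)$ has $w$ in position $k$. For the empty word, the only admissible position is $w$, and $\phi_w(\id)=\id$. By induction, it suffices to show that the steps with letter $a$ starting from the various $\phi_k(\sigma)$ end at the various $\phi_k(\sigma*a)$, each exactly once.

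Suppose first that $k\notin\{a,a+1\}$. Then $k$ is admissible for $\sigma$ if and only if it is admissible for $\sigma*a$, and the only step from $\phi_k(\sigma)$ is far. We must check that $\phi_k(\sigma*a)=\phi_k(\sigma)*a$. This is clear if $k>a+1$. If $k<a$, consider the walk as it passes positions $a$ and $a+1$. Afterwards, the value in hand is the least of its previous value and those of the two entries that are at least $w$. So neither this value nor the set of two entries left behind depends on the order of the original two entries. Moreover, a decreasing pair is replaced by a decreasing pair. Indeed, if both entries are at least $w$, then the largest of the three values is left in position $a$. Otherwise the second entry is less than $w$ and stays, while the first does not decrease. This proves the claim.

Now consider $k\in\{a,a+1\}$. Let $u<v$ be the entries of $\sigma$ in these positions, in either order. If $v<w$ or $\sigma^{-1}(w)<a$, then neither position is admissible for $\sigma$ or for $\sigma*a$. Assume otherwise. All permutations in question agree with $\sigma$ before position $a$. We describe each by its entries in positions $a,a+1$, followed by the value in hand, which determines the rest.

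If $u<w$, then of the two positions only that of $v$ is admissible for $\sigma$. It gives $(u,w\mid v)$ or $(w,u\mid v)$. The first allows only a crossing and the second only a touch, and both lead to $(w,u\mid v)$. This is $\phi_a(\sigma*a)$, and $a+1$ is not admissible for $\sigma*a$.

If $u\ge w$, then $\phi_a(\sigma)=(w,v\mid u)$. This allows a touch and a crossing, which lead to $(w,v\mid u)=\phi_a(\sigma*a)$ and $(v,w\mid u)=\phi_{a+1}(\sigma*a)$. If $a+1$ is admissible for $\sigma$, then $\phi_{a+1}(\sigma)$ has the entries $\sigma(a)>w$ and $w$ in positions $a,a+1$, and it allows no step.
\end{proof}

For the rest of this section and in Sections~\ref{s:pd} and~\ref{s:bp}, fix $\pi\in S_n$ with $\pi\ne\id$. Let $r$ be its last descent, let $s$ be the largest position with $\pi(s)<\pi(r)$, and put
\[
\nu=\pi t_{rs},\qquad w=\nu(r),\qquad \Phi^\epsilon=\{\sigma\in S_\infty:\ \phi^\epsilon_r(\sigma)=\nu\}.
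\]
By Lemma~\ref{l:wiring}, a word has an $\epsilon$-wiring ending at $\nu$ if and only if its Demazure product lies in $\Phi^\epsilon$. This wiring is unique, and we call it \emph{the} $\epsilon$-wiring of the word. Its heights start at $w$ and end at $r$.

\begin{lem}\label{l:Phi}
We have $\Phi^+=\{\nu,\pi\}$ and $\nu\in\Phi^-\subseteq S_n$. Every $\sigma\in\Phi^-\setminus\{\nu\}$ is lexicographically larger than $\pi$. In particular, $\pi\notin\Phi^-$.
\end{lem}

\begin{proof}
Clearly $\phi_r^\pm(\nu)=\nu$. The entries of $\nu$ after position $r$ increase, and the first of them that exceeds $w$ is in position $s$. Hence $\phi_r^+(\pi)=\nu$. Let $\sigma\in\Phi^+\setminus\{\nu\}$. The values put down during the walk decrease, so there is exactly one exchange, say in position $k$. Then $\sigma=\nu t_{rk}$ and $\nu(k)>w$, and no entry between positions $r$ and $k$ lies between $w$ and $\nu(k)$. Thus $k=s$.

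If $\sigma\in\Phi^-\setminus\{\nu\}$, then $k=\sigma^{-1}(w)<r$, and $\sigma$ agrees with $\nu$ outside positions $k,\dots,r$. Also $\sigma(k)=w>\nu(k)$. Since $\nu$ and $\pi$ agree before position $r$, the remaining claims follow.
\end{proof}

\section{Transition Equation for pipe dreams}\label{s:pd}

In our notation, Lascoux's transition equation \cite{Lascoux}, in the double form found in \cite{Weigandt}, is
\[
\fG_\nu+\fG_\pi=(1+x_r)(1+y_w)\sum_{\sigma\in\Phi^-}\fG_\sigma.
\]
We will not use this equation, but it explains the following definition. A \emph{pattern} is a word $\omega\in\{0,1,2\}^p$. If it has $d$ ones and $d'$ twos, its weight is
\begin{equation}\label{e:W}
W(\omega)=t^{d'}q^{\inv(\omega)+d(r-1)+d'(w-1)+\binom{d'}2}.
\end{equation}
For $\cA=\cB$ or $\cA=\cE$, let
\[
\cX_p(\cA)=\bigcup_{\substack{\sigma\in\Phi^-,\ 0\le k\le p\\ (\sigma,k)\ne(\nu,p)}}\cA_k(\sigma)\times\{\text{patterns of length $p$ with $k$ zeros}\},
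\]
where $(x,\omega)$ has weight $\wt(x)W(\omega)$.

\begin{thm}[Transition Equation for pipe dreams]\label{t:T}
There is an explicit weight preserving bijection $T_\pi:\cE_p(\pi)\to\cX_p(\cE)$.
\end{thm}

Plain entries will move along rows and primed entries along columns. Similar uses of two kinds of crosses appear in the work of Huang \cite{Huang} and Dennin \cite{Dennin}.

A \emph{core} is a pipe dream $K$ whose word has a wiring without touches that ends at $\nu$. Given a cell outside $K$, let $h$ be the height after reading the cells of $K$ that precede it. The cell is a \emph{$+$-site} of $K$ if its letter is $h$, and a \emph{$-$-site} if its letter is $h-1$. By deleting and inserting touches, we see that the pipe dreams for elements of $\Phi^\epsilon$ are exactly the unions of a core with a set of its $\epsilon$-sites. This decomposition is unique because the $\epsilon$-wiring is unique.

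\begin{lem}\label{l:sites}
The $+$-sites of a core can be listed as $(i_1,j_1),\dots,(i_k,j_k)$ with $i_1<\dots<i_k=r$ and $j_1=w$. Its $-$-sites are then $(i_1,j_2),\dots,(i_{k-1},j_k)$.
\end{lem}

\begin{proof}
Let $h$ and $h'$ be the heights before and after row $i$. Later rows have letters greater than $i$, so they do not affect positions $1,\dots,i$. Hence $h'>i$ if $i<r$, and $h'=r$ if $i\ge r$. It follows that rows $i>r$ contain no sites, and that $h\ge i$ if $i\le r$.

So a row $i\le r$ contains a cell with letter $h$, in column $h-i+1$, and the height is still $h$ when we reach it. If this cell is in $K$, then it is a crossing, $h'=h+1$, and the row contains no sites. This cannot happen when $i=r$. If the cell is not in $K$, then it is the only $+$-site of the row. It is followed by crossings with letters $h-1,\dots,h'$. If $i=r$, these reach the end of the row. If $i<r$, the next cell is the only $-$-site of the row, and it lies in column $h'-i$.

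The quantity $h-i+1$ equals $w$ in the first row. Its value in row $i+1$ is $h'-i$. Thus it is unchanged after a row without sites, and after any other row $i<r$ it is the column of the $-$-site.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:T}]
Add two \emph{ghosts} $(r,0)<(0,w)'$ to the alphabet, both larger than all plain and primed cells. Extend the weight \eqref{e:wtE} to words containing them. Let $\widetilde\cE$ be the set of words of length $p$ in this alphabet whose support, ignoring ghosts, is a pipe dream for an element of $\Phi^-$.

\begin{algorithm}[Pipe Dream Push]\label{a:pdpush}\

\noindent\textbf{Input}: $\bfe\in\cE_p(\pi)\cup\cE_p(\nu)$. \quad\textbf{Output}: a word in $\widetilde\cE$.
\begin{enumerate}
\item Write the support of $\bfe$ as the union of a core $K$ and a set of $+$-sites. Name all the sites of $K$ as in Lemma~\ref{l:sites}, and put $i_0=j_{k+1}=0$.
\item Replace each entry $(i_l,j_l)$ by $(i_l,j_{l+1})$, and each entry $(i_l,j_l)'$ by $(i_{l-1},j_l)'$.
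\item Apply Lemma~\ref{l:reorder} to pass from the order inherited from the old entries to the order of the new entries.
\end{enumerate}
\end{algorithm}

Step 2 maps the $2k$ plain and primed $+$-sites bijectively onto the $2k-2$ plain and primed $-$-sites and the two ghosts. Step 3 does not change the support, so $K$ can be recovered from the output. Since $\Phi^+=\{\nu,\pi\}$, the push is a bijection onto $\widetilde\cE$. It preserves the rows of plain entries, the columns of primed entries, $\rep$ and $\inv$, and hence the weight.

Lemma~\ref{l:iterate} with $Z=\cE_p(\nu)$ now gives a bijection $\cE_p(\pi)\to\widetilde\cE\setminus\cE_p(\nu)$. Record a word $\widetilde\bfe$ in the image by the word $\bfe'$ left after deleting its ghosts, together with the pattern $\omega$ that has $1$ at each $(r,0)$, $2$ at each $(0,w)'$, and $0$ elsewhere. This identifies the image with $\cX_p(\cE)$. As the ghosts are the largest symbols, $\inv(\widetilde\bfe)=\inv(\bfe')+\inv(\omega)$, and so $\wt(\widetilde\bfe)=\wt(\bfe')W(\omega)$.
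\end{proof}

\section{Transition Equation for bounded pairs}\label{s:bp}

\begin{thm}[Transition Equation for bounded pairs]\label{t:BT}
There is an explicit weight preserving bijection $BT_\pi:\cB_p(\pi)\to\cX_p(\cB)$.
\end{thm}

The proof has two parts. We first push the word, keeping as ghosts the entries that reach column $0$. We then remove the ghosts and account for the change in weight.

\subsection{Pushing}
In this section a \emph{ghost} is any pair $(h,0)$ with $h\ge1$. It has row $h$ and letter $h-1$. The definitions of $\prec$, $\Asc$, $\rho$ and the weight \eqref{e:wtB} apply unchanged to words containing ghosts. An \emph{extended word} is a word
\begin{equation}\label{e:ext}
\tc=g_0^{n_0}\,c_1\,g_1^{n_1}\,c_2\cdots c_m\,g_m^{n_m},\qquad n_0,\dots,n_m\ge0.
\end{equation}
Here $c_1\cdots c_m$ is a bounded pair for an element of $\Phi^-$, its $-$-wiring has heights $h_0,\dots,h_m$, and $g_k=(h_k,0)$. We regard the ghosts as additional touches. Bounded pairs for $\pi$ or $\nu$ that are about to be pushed are given their $+$-wirings.

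In either case, the far entries cut the word into possibly empty \emph{blocks}. The \emph{frame} of the word is the list of its far cells, each with the height at which it is read. Consider a block in which the height goes from $h$ to $h'$, and put $H=\max(h,h')$ and $e=|h-h'|$. The height is monotone in the block, since a change of direction would undo the inversion made by the previous crossing. So the frame determines the letters of all crossings, and whether they are allowed. As touches can be inserted freely, the same frames occur for both kinds of words.

The words with a given frame, of all lengths, are obtained by choosing the blocks independently. Read a block from left to right if $h\ge h'$, and from right to left otherwise. In this direction, the possible blocks are as follows.
\begin{itemize}
\item[$(+)$] In a bounded pair for $\pi$ or $\nu$, a block is $C_0C_1\cdots C_e$, where $C_k$ is a word of cells with letter $H-k$. For $k\ge1$ the word $C_k$ is nonempty, and its first entry is the crossing.
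\item[$(-)$] In an extended word, a block is $E_0E_1\cdots E_e$, where $E_k$ is a word of cells and ghosts with letter $H-k-1$. For $k<e$ the word $E_k$ ends with a cell, which is the crossing.
\end{itemize}
The next algorithm is modeled on the stack pushes of \cite[Section~3]{BHY}.

\begin{algorithm}[Bounded Push]\label{a:push}\

\noindent\textbf{Input}: $\bfc\in\BP_p(\pi)\cup\BP_p(\nu)$. \quad\textbf{Output}: an extended word of length $p$.

\noindent Do the following in each block $C_0\cdots C_e$ of $\bfc$.
\begin{enumerate}
\item Let $f$ be the least index such that $f=e$, or $C_f$ is empty, or the last cell of $C_f$ is in column $1$.
\item Replace every entry $(i,j)$ of $C_0\cdots C_f$ by $(i,j-1)$.
\end{enumerate}
\end{algorithm}

For example, the block with $C_0=(1,3)(2,2)$, $C_1=(2,1)$ and $C_2=(1,1)$ has $f=1$. It becomes the block with $E_0=(1,2)(2,1)$, $E_1=(2,0)(1,1)$ and $E_2$ empty.

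\begin{lem}\label{l:push}
The bounded push is a bijection from $\BP_p(\pi)\cup\BP_p(\nu)$ onto the set of extended words of length $p$. It preserves $\rho$ and the ascent set.
\end{lem}

\begin{proof}
For the first claim it suffices to treat one block. Write $C^-$ for the word $C$ moved one column to the left. If $f=e$, the result has the form $(-)$ with $E_k=C_k^-$ for all $k$. When $e=0$, every block of the form $(-)$ arises once in this way. When $e\ge1$, the blocks that arise are those with $E_e$ nonempty, each once.

If $f<e$, the result has the form $(-)$ with
\[
E_k=C_k^-\ \ (k<f),\qquad E_f=C_f^-C_{f+1},\qquad E_k=C_{k+1}\ \ (f<k<e),
\]
and $E_e$ empty. The entries that moved are exactly those up to and including the last ghost, and none moved if there is no ghost. Conversely, take any block of the form $(-)$ with $e\ge1$ and $E_e$ empty. If it has no ghost, it already has the form $(+)$ with $C_0$ empty. Otherwise its last ghost lies in some $E_f$ with $f<e$ and is not the last entry of $E_f$. Moving all entries up to and including this ghost one column to the right gives a block of the form $(+)$, for which step 1 selects $f$. This proves bijectivity.

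Rows do not change, so $\rho$ is preserved. We check that any two adjacent entries compare in the same way under $\prec$ before and after the push. This is clear if both move or neither moves. Inside a block, the only other pair consists of the last cell $(H-f,1)$ of $C_f$ and the first cell of $C_{f+1}$. Before the push, the former has the larger letter. Afterwards the letters are equal, and the ghost $(H-f,0)$ has the larger row. Finally, consider a far cell read at height $h$ and an adjacent entry of a block. The letter of that entry lies in $\{h-1,h\}$ both before and after the push, and the letter of the far cell lies outside this set.
\end{proof}

\subsection{Removing ghosts}
The next lemma is an insertion lemma in the tradition of Gupta \cite{Gupta} and of Haglund, Loehr and Remmel \cite{HLR}. The insertion of a single letter along a wire of a reduced word is treated in \cite[Section~6]{BHY}. We need to insert arbitrarily many letters, and we do so with a rotation like the one in Foata's bijection \cite{Foata}.

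Let $c_1,\dots,c_m$ and $g_0,\dots,g_m$ be elements of any set totally ordered by $\prec$. For $1\le k\le m$ put
\[
\lambda_k=\chi(g_{k-1}\prec c_k),\qquad \mu_k=\chi(c_k\prec g_k),\qquad \theta_k=\mu_k+\lambda_{k+1}-\chi(c_k\prec c_{k+1}),
\]
where $\lambda_{m+1}$ and $\chi(c_m\prec c_{m+1})$ are taken to be $0$. By transitivity, $\theta_k\in\{0,1\}$. Given $n_0,\dots,n_m\ge0$, build a binary word $\Theta$ as follows. Start with $1^{n_0}$. For $k=1,\dots,m$, append $01^{n_k}$, and then, if $\theta_k=1$, move the last symbol to the front.

\begin{lem}\label{l:insert}
The map $(n_0,\dots,n_m)\mapsto\Theta$ is a bijection onto the binary words with $m$ zeros, and $\Theta$ has $d=\sum_k n_k$ ones. Suppose that integers $h_0,\dots,h_m$ satisfy
\begin{equation}\label{e:height}
h_k-h_{k-1}=\lambda_k+\mu_k-1\qquad(1\le k\le m).
\end{equation}
Then $\bfc=c_1\cdots c_m$ and $\tc=g_0^{n_0}c_1g_1^{n_1}\cdots c_mg_m^{n_m}$ satisfy
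\[
\comaj(\tc)+\sum_{k=0}^m n_kh_k=\comaj(\bfc)+d\,h_m+\inv(\Theta).
\]
\end{lem}

\begin{proof}
To invert stage $k$, undo the rotation if $\theta_k=1$, and then remove the last zero and the ones after it. This gives the first claim.

Put $N_k=n_0+\dots+n_{k-1}$. Stage $k$ increases the number of inversions by $N_k$ if $\theta_k=0$. If $\theta_k=1$, the increase is $0$ when $n_k=0$ and $N_k+k$ when $n_k>0$. In all cases it is $N_k+\xi_k$, where
\[
\xi_k=\theta_k\bigl(k-\chi(n_k=0)(k+N_k)\bigr).
\]
The entry $c_k$ is in position $k+N_k$ of $\tc$. An ascent before $c_1$ contributes $\lambda_1N_1$ to $\comaj(\tc)$. The ascents between $c_k$ and $c_{k+1}$, or the end of the word if $k=m$, contribute
\[
\mu_k(k+N_k)+\lambda_{k+1}(k+N_{k+1})-\chi(n_k=0)\,\theta_k(k+N_k).
\]
Subtracting $\comaj(\bfc)=\sum_k k(\mu_k+\lambda_{k+1}-\theta_k)$ and using \eqref{e:height}, we obtain
\[
\comaj(\tc)-\comaj(\bfc)=\sum_{k=1}^m\bigl((\lambda_k+\mu_k)N_k+\xi_k\bigr)=\inv(\Theta)+\sum_{k=1}^m(h_k-h_{k-1})N_k.
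\]
The last sum equals $\sum_k n_k(h_m-h_k)$.
\end{proof}

Condition \eqref{e:height} holds for extended words. Indeed, if $c_k$ has letter $a$, then $\lambda_k=\chi(a\ge h_{k-1})$ and $\mu_k=\chi(a<h_k)$. Their sum is $1$ if the height does not change, $2$ if it goes from $a$ to $a+1$, and $0$ if it goes from $a+1$ to $a$. Note also that \eqref{e:height} remains true if we simultaneously reverse the word, reverse the order $\prec$, and negate the heights.

\begin{proof}[Proof of Theorem~\ref{t:BT}]
The map is defined as follows.

\begin{algorithm}[Bounded Transition]\label{a:BT}\

\noindent\textbf{Input}: $(\bfc,\eta)\in\cB_p(\pi)$, where $\eta$ has $l$ ones. \quad\textbf{Output}: $((\bfc',\eta'),\omega)\in\cX_p(\cB)$.
\begin{enumerate}
\item Apply the bounded push to $\bfc$ repeatedly, until the result $\tc$ is not in $\BP_p(\nu)$. Let $\bfc'$ be $\tc$ with its ghosts deleted.
\item Cut $\tc$ into a prefix of length $l$ and a suffix. Let $\alpha$ be the word $\Theta$ of the suffix. Let $\beta^*$ be the word $\Theta$ of the reversed prefix, computed with $\prec$ reversed, and let $\beta$ be the reverse of $\beta^*$.
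\item Write $\alpha$ in the positions of the zeros of $\eta$. Write $\beta$, with its symbols primed, in the positions of the ones. Then reverse the subword formed by the symbols $1$ and $0'$, and call the result $\gamma$.
\item Let $\eta'$ be the subword of $\gamma$ formed by $0$ and $0'$, with $0'$ replaced by $1$. Let $\omega$ be $\gamma$ with $0'$ replaced by $0$ and $1'$ replaced by $2$.
\end{enumerate}
\end{algorithm}

By Lemmas~\ref{l:iterate} and~\ref{l:push}, step 1 is a bijection onto the extended words of length $p$ outside $\BP_p(\nu)$, and $\wt(\tc,\eta)=\wt(\bfc,\eta)$. Suppose the suffix has $m$ cells and $d$ ghosts, and the prefix has $m'$ cells and $d'$ ghosts, so that $l=m'+d'$. Then $\eta'$ has $m'$ ones, while $\omega$ has $d$ ones and $d'$ twos.

Steps 2--4 can be undone uniquely for any element of $\cX_p(\cB)$. The pair $(\eta',\omega)$ determines $\gamma$, and hence $\eta$, $\alpha$ and $\beta$. Cut $\bfc'$ after $m'$ cells. By Lemma~\ref{l:insert}, the words $\beta$ and $\alpha$ specify exactly one way to insert ghosts into the two parts. Thus $BT_\pi$ is a bijection.

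It remains to compare weights. Since $\sum_{\eta_k=1}(p-k)=\binom l2+\inv(\eta)$, formula \eqref{e:wtB} can be written as
\[
\wt(\tc,\eta)=t^lq^{\inv(\eta)+\kappa_l(\tc)},\qquad \kappa_l(\tc)=\binom l2+\rho(\tc)+\sum_{k\in\Asc(\tc)}(k-l).
\]
An ascent at the cut contributes nothing to the last sum. The ascents after the cut contribute the $\comaj$ of the suffix. Those before it contribute minus the $\comaj$ of the reversed prefix, computed with $\prec$ reversed. The same description applies to $\kappa_{m'}(\bfc')$.

A ghost at height $h$ contributes $h-1$ to $\rho$. The suffix ends at height $r$, so by Lemma~\ref{l:insert} it contributes $d(r-1)+\inv(\alpha)$ to $\kappa_l(\tc)-\kappa_{m'}(\bfc')$. The reversed prefix, with heights negated, ends at height $-w$. By the same lemma, the prefix contributes
\[
d'(w-1)-\inv(\beta^*)=d'(w-1)+\inv(\beta)-m'd'.
\]
Finally $\binom l2-\binom{m'}2=\binom{d'}2+m'd'$. Altogether,
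\begin{equation}\label{e:kappa}
\kappa_l(\tc)-\kappa_{m'}(\bfc')=\inv(\alpha)+\inv(\beta)+d(r-1)+d'(w-1)+\binom{d'}2.
\end{equation}
Before the reversal in step 3, the word has $\inv(\eta)+\inv(\alpha)+\inv(\beta)$ inversions for the order $0<1<0'<1'$. By the proof of Lemma~\ref{l:reorder}, this is also the number of inversions of $\gamma$ for the order $0<0'<1<1'$, which is $\inv(\eta')+\inv(\omega)$. With \eqref{e:kappa} and \eqref{e:W}, this gives $\wt(\tc,\eta)=\wt(\bfc',\eta')W(\omega)$.
\end{proof}

\section{Bijective proof of the main formula}\label{s:bij}

\begin{algorithm}[The map $M$]\label{a:M}\

\noindent\textbf{Input}: $(\bfc,\eta)\in\cB_p(\pi)$. \quad\textbf{Output}: $M(\bfc,\eta)\in\cE_p(\pi)$.
\begin{enumerate}
\item If $\pi=\id$, then $p=0$. Return the empty word.
\item Otherwise compute $BT_\pi(\bfc,\eta)=((\bfc',\eta'),\omega)$.
\item Compute $\bfe'=M(\bfc',\eta')$ recursively.
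\item Return $T_\pi^{-1}(\bfe',\omega)$.
\end{enumerate}
\end{algorithm}

\begin{example}
Write $\mathsf A=(1,1)$, $\mathsf B=(1,2)$ and $\mathsf C=(2,1)$. The bounded pair $((1,2,2,1),(1,2,1,1))$ for $[3,2,1]$ is the word $\mathsf{ABCA}$. We take $\eta=0000$, so no primes occur. In the table, the first five columns are computed from the top down, and the last from the bottom up.
\[
\begin{array}{|c|c|c|c|c|c|}
\hline
\pi&(r,w)&\bfc&\tc&\omega&M(\bfc,\eta)\\
\hline
{[3,2,1]}&(2,1)&\mathsf{ABCA}&(1,0)\,\mathsf{BCA}&0010&\mathsf{AACB}\\
{[3,1,2]}&(1,2)&\mathsf{BCA}&\mathsf A\,(2,0)\,\mathsf A&100&\mathsf{AAB}\\
{[2,1,3]}&(1,1)&\mathsf{AA}&(1,0)(1,0)&11&\mathsf{AA}\\
\hline
\end{array}
\]
The input has $\comaj=3$ and $\rho=1$. The output has three inversions for the reading order $\mathsf B<\mathsf A<\mathsf C$, and one entry in row $2$. Both have weight $q^4$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{t:main}]
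We show that $M:\cB_p(\pi)\to\cE_p(\pi)$ is a weight preserving bijection. We use induction on $p$ and, for fixed $p$, downward induction on $\pi\in S_n$ in lexicographic order. If $\pi=\id$, both sets are empty for $p>0$, and both have one element of weight $1$ for $p=0$.

Let $\pi\ne\id$. By Lemma~\ref{l:Phi}, every pair $(\sigma,k)$ in the definition of $\cX_p$ has $\sigma\in S_n$, and either $k<p$ or $\sigma$ is lexicographically larger than $\pi$. By induction, $M\times\id:\cX_p(\cB)\to\cX_p(\cE)$ is a weight preserving bijection. By Theorems~\ref{t:T} and~\ref{t:BT}, so is
\[
M=T_\pi^{-1}\circ(M\times\id)\circ BT_\pi.
\]
This proves \eqref{e:main}. The inverse is computed by exchanging the roles of $T_\pi$ and $BT_\pi$ in Algorithm~\ref{a:M}.

For the running time, define the \emph{size} of a word as the sum of $i+j-1$ over its entries $(i,j)$ or $(i,j)'$. The input and output have size at most $p(n-1)$. Each of Algorithms~\ref{a:pdpush} and~\ref{a:push} either fixes its input or lowers its size, and by Lemma~\ref{l:iterate} fixed points are never met. Deleting ghosts does not raise the size. Hence the entire recursion uses at most $p(n-1)$ pushes or inverse pushes on each side. By Lemma~\ref{l:wiring}, each prefix of a word has at most $n$ wirings of a given sign, so the required wiring can be found by listing them letter by letter. Each use of Lemma~\ref{l:reorder} takes at most $\binom p2$ reversals. The remaining steps plainly take polynomial time.
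\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:groth}]
By the $q$-binomial theorem,
\[
x_i+y_j+x_iy_j=\prod_{k\ge0}\frac{1+tq^{j-1+k}z}{1-q^{i-1+k}z}-1=\sum_{m\ge1}\frac{z^m}{(q)_m}\prod_{k=0}^{m-1}\bigl(q^{i-1}+tq^{j-1+k}\bigr).
\]
Multiply over $(i,j)\in D$, sum over $D\in\PD(\pi)$, and compare with \eqref{e:main}.
\end{proof}

\section{Specializations}\label{s:special}

\subsection{Reduced words and dominant permutations}
Let $p=\ell(\pi)$. Adjacent letters of a reduced word differ, so the ascents of $(\bfa,\bfb)$ are those of $\bfa$, and summing $q^{\rho}$ over $\bfb$ gives $[a_1]\cdots[a_p]$. On the right side of \eqref{e:main}, only reduced pipe dreams contribute, with every $m_{ij}=1$. This proves \eqref{e:reduced}.

For a partition $\lambda$ of $p$, let $\sigma_\lambda$ be the dominant permutation with Lehmer code $\lambda$. It is well known that its only reduced pipe dream is the Young diagram of $\lambda$. In this case the terms of Theorem~\ref{t:FS} with a given number of ascents can be summed explicitly.

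\begin{cor}\label{c:dominant}
For every partition $\lambda$ of $p\ge1$ and every $k\ge0$,
\[
\sum_{\substack{\bfa\in R(\sigma_\lambda)\\ \asc(\bfa)=k}}q^{\comaj(\bfa)}[a_1]\cdots[a_p]=\prod_{u\in\lambda}[\operatorname{hook}(u)]\sum_{T:\ \des(T)=k}q^{\maj(T)},
\]
where $T$ runs over standard Young tableaux of shape $\lambda$.
\end{cor}

\begin{proof}
Set $t=-q^N$ in \eqref{e:reduced}, with $N\ge1$, and divide by $(q)_p$. We get
\[
\sum_{\bfa\in R(\sigma_\lambda)}q^{\comaj(\bfa)}[a_1]\cdots[a_p]\qbin{N-1-\asc(\bfa)+p}{p}=\prod_{(i,j)\in\lambda}q^{i-1}[N+j-i].
\]
By \cite[Theorem~7.21.2 and Proposition~7.19.12]{EC2}, the right side divided by $\prod_u[\operatorname{hook}(u)]$ is
\[
s_\lambda(1,q,\dots,q^{N-1})=\sum_Tq^{\maj(T)}\qbin{N-1-\des(T)+p}{p}.
\]
The coefficient $\qbin{N-1-k+p}{p}$ is $1$ for $k=N-1$ and $0$ for $N\le k<p$. The claim follows by taking $N=1,\dots,p$ in turn.
\end{proof}

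For example, the products $a_1\cdots a_6$ of the reduced words of $[4,3,2,1]$ with two ascents add up to $360$. The shape $(3,2,1)$ has hook product $45$, and eight of its standard tableaux have two descents.

\subsection{The principal specialization}
The following argument adapts the method of Fomin and Stanley \cite{FS}, as Marberg and Pawlowski \cite{MP} did in the back stable case.

\begin{proof}[Proof of Theorem~\ref{t:principal}]
We work in the $0$-Hecke algebra of $S_n$ over $\mathbb Z[[q,z]]$. It has a basis $(u_\sigma)_{\sigma\in S_n}$ and generators $u_a=u_{s_a}$, with $u_\sigma u_a=u_{\sigma*a}$. Put $R_a(x)=1+xu_a$ and $A_i(x)=R_{n-1}(x)\cdots R_i(x)$, so that $A_n=1$. By the definition of $\fG_\pi$,
\[
G(x_1,\dots,x_n):=A_1(x_1)\cdots A_n(x_n)=\sum_{\pi\in S_n}\fG_\pi(x;0)\,u_\pi.
\]
Fomin and Kirillov \cite{FK94,FK96} showed that $A_i(x)A_i(y)=A_i(y)A_i(x)$. Now $R_a$ commutes with $A_i$ for $i\ge a+2$, and $A_{a+1}(x)R_a(x)=A_a(x)$. Hence $G\,R_a(x_{a+1})$ is symmetric in $x_a$ and $x_{a+1}$. In other words, exchanging these two variables multiplies $G$ on the right by $R_a(x_{a+1})R_a(x_a)^{-1}$.

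Let $\Gamma(z)=G(z,qz,\dots,q^{n-1}z)$. As $G$ does not involve $x_n$, we have $\Gamma(qz)=G(qz,\dots,q^{n-1}z,z)$. Moving the last argument to the front gives
\[
\Gamma(z)=\Gamma(qz)\,Q_{n-1}(z)\cdots Q_1(z),
\]
where
\[
Q_a(z)=R_a(z)R_a(q^az)^{-1}=1+\sum_{m\ge1}(1-q^a)(-q^a)^{m-1}z^mu_a^m.
\]
Iterate this relation, using $\Gamma(q^Nz)\to1$, and take the coefficient of $z^pu_\pi$. We find that
\[
\fG_{\pi,p}(1,q,\dots,q^{n-1})=\sum_{\bfa\in H_p(\pi)}\ \sum_{e}q^{e_1+\dots+e_p}f_1\cdots f_p.
\]
Here $e_1\ge\dots\ge e_p\ge0$, with $e_k>e_{k+1}$ whenever $a_k<a_{k+1}$. The factor $f_k$ is $-q^{a_k}$ if $k>1$ and $(a_{k-1},e_{k-1})=(a_k,e_k)$, and is $1-q^{a_k}$ otherwise.

Put $\Delta_k=e_k-e_{k+1}$, with $e_{p+1}=0$. Then $\sum_k e_k=\sum_k k\Delta_k$, and the sums over the $\Delta_k$ are independent. The sum over $\Delta_p$ is $1/(1-q^p)$. For $k<p$, the sum of $q^{k\Delta_k}f_{k+1}$ over $\Delta_k$ is $1/(1-q^k)$ times
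\[
\begin{cases}
1-q^{a_{k+1}}&\text{if }a_k>a_{k+1},\\
q^k(1-q^{a_{k+1}})&\text{if }a_k<a_{k+1},\\
-q^{a_{k+1}}(1-q^k)+q^k(1-q^{a_{k+1}})=q^k-q^{a_{k+1}}&\text{if }a_k=a_{k+1}.
\end{cases}
\]
The theorem follows, since $f_1=1-q^{a_1}$, $q^k-q^a=(1-q)([a]-[k])$ and $(q)_p=(1-q)^p[p]!$.
\end{proof}

\section{Future Directions}\label{s:future}

The right side of Theorem~\ref{t:principal} has nonnegative coefficients and vanishes for large $p$. Terms on the left side can be negative, and we have not explained their cancellation combinatorially.

\begin{open}
Is there a natural set of bounded pairs that survives this cancellation, and does a variant of $M$ match it with the terms of the right side?
\end{open}

Our results are confined to the symmetric group. Marberg and Pawlowski \cite{MP} found identities of Macdonald type for the other classical groups and asked for bijective proofs.

\begin{open}
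Can the wirings of Section~\ref{s:wirings} be adapted to signed permutations, so as to give analogs of Theorem~\ref{t:main} in types $B$, $C$ and $D$?
\end{open}

\end{document}
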